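# Copula spectra without short memory: A sharp logarithmic threshold for rank-based spectral analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Copula spectral density kernels describe all pairwise serial dependence of a stationary time series without moment assumptions. The theory of their estimation, however, rests on short memory, and limit theorems that are uniform in the quantile levels have been obtained under geometrically decaying dependence. We determine how much dependence the method can bear. Suppose that the predictability of the series at horizon $m$, measured in total variation, is $O((\log m)^{-a})$ with $a>2$. Then, at almost every frequency, the rank-based Laplace and clipped periodogram kernels converge weakly as processes in the quantile levels, with the same limits as under short memory, and their smoothed versions are uniformly consistent. No density or cumulant condition is needed. The exponent 2 is sharp: for every $a<2$ there is a $\beta$-mixing process with rate $O((\log m)^{-a})$ whose kernel is unbounded, and whose periodograms diverge, at almost every frequency. For fixed quantile levels no rate is needed at all: both estimators are $L_1$-consistent for every purely nondeterministic process without ties.

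*Keywords:* copulas; empirical processes; long memory; periodogram; quantile regression; ranks; spectral analysis

## 1. Introduction

### 1.1. The short-memory paradigm

Let $\{Y_t\}_{t\in\mathbb Z}$ be strictly stationary with continuous marginal distribution function $F$, and put $U_t:=F(Y_t)$. Dette, Hallin, Kley and Volgushev [8] proposed to analyze such a series through the cross-spectra of the indicators $I\{U_t\le\tau\}$, and to estimate these by harmonic quantile regression on the ranks. They wanted a spectral analysis that applies to general dynamics, free of moments, of location-scale structure and of the scale of measurement.

One restriction remained: the series must have short memory. In [8], the $\beta$-mixing coefficients are $O(m^{-\delta})$ with $\delta>1$, the bivariate distributions are smooth, and consistency requires summable fourth-order cumulants. This restriction matters in applications. For the S&P 500 returns studied in [8], the spectra involving extreme quantiles peak at the origin, and the authors suggest long memory as a cause. If they are right, their theorems do not cover those data. It is therefore natural to ask how strong the dependence may be before the method fails.

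### 1.2. Fixed and varying quantile levels

The answer depends on whether the quantile levels are fixed. Time reversibility, symmetry of the tails and adequacy of a model are statements about all levels at once. Their assessment calls for limit theorems for
$$
Z_n(\lambda,\tau):=n^{-1/2}\sum_{t=1}^n e^{-\mathrm it\lambda}\big(I\{U_t\le\tau\}-\tau\big) \tag{1.1}
$$
as a process in $\tau\in[0,1]$. At $\lambda=0$ this is the empirical process, for which Donsker's theorem fails under long memory (Dehling and Taqqu [7]). We shall see that almost every other frequency behaves quite differently.

### 1.3. A logarithmic threshold

Let $\mathcal F_t:=\sigma(Y_s:s\le t)$, and measure predictability at horizon $m$ by
$$
\beta_1(m):=\mathrm E\sup_{A\text{ Borel}}\big|\mathrm P(Y_m\in A\mid\mathcal F_0)-\mathrm P(Y_m\in A)\big|. \tag{1.2}
$$
This coefficient is nonincreasing and at most the $\beta$-mixing coefficient $\beta(m)$. It involves a single future observation, and it tends to zero for the usual long-memory models. Our results are as follows.

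1. If $\sum_m\beta_1(m)^{1/2}/m<\infty$, and in particular if $\beta_1(m)=O((\log m)^{-a})$ with $a>2$, then at almost every frequency the rank-based periodogram kernels converge as processes (Theorem 3.1). Their smoothed versions are consistent uniformly in the levels (Theorem 4.1).
2. For every $a<2$, both conclusions can fail at almost every frequency, even when $\beta(m)=O((\log m)^{-a})$ (Theorem 5.1).
3. For fixed levels there is no threshold. Consistency in $L_1$ holds whenever the infinitely remote past carries no information about $Y_0$ (Theorem 4.2).

The first two results locate the critical rate at $(\log m)^{-2}$, up to powers of $\log\log m$. We leave the case $a=2$ open, and we give no rates of convergence. An exceptional null set of frequencies cannot be avoided, since the processes covered may have a spectral pole at any given frequency.

### 1.4. Review of related literature

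Periodograms based on quantile regression are due to Li [20, 21], and their rank-based kernel version to Dette *et al.* [8]. Periodograms of clipped series were used by Hong [13] and Hagemann [11]. The closest statistical result is that of Kley *et al.* [16], who prove process convergence of the clipped rank periodogram and of its smoothed version. They assume geometric decay of the indicator cumulants of all orders. Geometric conditions also underlie the work of Baruník and Kley [1], Birr, Kley and Volgushev [2] and Goto *et al.* [10]. Under long memory, Lim and Oh [22] consider quantile periodograms at a given level, and Lee, Linton and Whang [18] study quantilograms in the time domain.

The closest probabilistic result is that of Peligrad and Wu [23], who extend Wu [26]. They show that the Fourier transform of a regular, ergodic, square-integrable sequence is asymptotically normal at almost every frequency. Cerovecki and Hörmann [5] treat Hilbert spaces. Our treatment of (1.1) at fixed levels adapts the martingale approximation of [23]. These results give no control of the supremum over $\tau$, and Theorem 5.1 shows that regularity alone cannot give it.

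Coefficients involving one future observation are studied by Dedecker and Prieur [6]. Our proofs use the convexity argument of Pollard [24], the transference idea of Calderón [4], and the dyadic decomposition behind the Rademacher–Menshov inequality (see Kashin and Saakyan [15]). Sorting a sample rearranges the terms of (1.1), so the counterexample is related to rearranged orthogonal series; see Karagulyan [14] and Lewko [19]. The lower bounds in those papers do not suffice here, because we need bounded coefficients and large sums at most frequencies. We use a direct construction from the lines of a finite plane, as in Dillon's [9] partial spreads.

### 1.5. Outline of the paper

Section 2 defines the spectra and periodograms and compares the two periodograms deterministically. Section 3 contains the functional limit theorem, Section 4 treats smoothing, and Section 5 proves sharpness. Technical details are in Appendices A and B.

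## 2. Copula spectra and rank-based periodograms

### 2.1. The copula spectral density kernel

Let $\mathbb T:=\mathbb R/2\pi\mathbb Z$. Covariances need not be summable, so we define the *copula spectral density kernel* as the family of functions $\mathfrak f_{\tau_1,\tau_2}\in L_1(\mathbb T)$ satisfying
$$
\operatorname{Cov}\big(I\{U_k\le\tau_1\},I\{U_0\le\tau_2\}\big)=\int_{\mathbb T}e^{\mathrm ik\omega}\mathfrak f_{\tau_1,\tau_2}(\omega)\,d\omega,\qquad k\in\mathbb Z. \tag{2.1}
$$
It exists under our assumptions (Lemma A.2), and each member is determined up to a null set. By the Cauchy–Schwarz inequality,
$$
\|\mathfrak f_{\tau_1,\tau_2}-\mathfrak f_{u_1,u_2}\|_{L_1}\le|\tau_1-u_1|^{1/2}+|\tau_2-u_2|^{1/2}. \tag{2.2}
$$

### 2.2. The Laplace and clipped periodogram kernels

Let $\Lambda_n:=\{2\pi j/n:0\le j<n\}\subset\mathbb T$, and let $V_t$ be the rank of $Y_t$ among $Y_1,\dots,Y_n$, divided by $n$. With $\rho_\tau(x):=x(\tau-I\{x\le0\})$ and $\lambda\in\Lambda_n\setminus\{0,\pi\}$, let $(\hat a,\hat b_1,\hat b_2)$ be any minimizer of
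$$
\sum_{t=1}^n\rho_\tau\big(V_t-a-b_1\cos t\lambda-b_2\sin t\lambda\big).
$$
Define
$$
\hat B_n(\lambda,\tau):=-\frac{\sqrt n}{2}(\hat b_1-\mathrm i\hat b_2),\qquad
\hat Z_n(\lambda,\tau):=n^{-1/2}\sum_{t=1}^ne^{-\mathrm it\lambda}\big(I\{V_t\le\tau\}-\tau\big).
$$
For $\lambda\in\{0,\pi\}$, keep the definition of $\hat Z_n$ and put $\hat B_n:=0$. The *rank-based Laplace periodogram kernel* of [8] and, up to a factor $2\pi$, the *clipped periodogram kernel* of [16] are
$$
\hat L_{n,\tau_1,\tau_2}(\lambda):=\hat B_n(\lambda,\tau_1)\overline{\hat B_n(\lambda,\tau_2)},\qquad
\hat I_{n,\tau_1,\tau_2}(\lambda):=\hat Z_n(\lambda,\tau_1)\overline{\hat Z_n(\lambda,\tau_2)}.
$$

For $\omega\in\mathbb T$, let $g_n(\omega)$ be a closest element of $\Lambda_n$, and write $\lambda_k:=g_n(\omega)+2\pi k/n$. For an interval $J=(u,v]$ of length $|J|$, put $Z_n(\lambda,J):=Z_n(\lambda,v)-Z_n(\lambda,u)$. Let
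$$
\operatorname{osc}_\delta Z_n(\lambda):=\sup_{|u-v|\le\delta}|Z_n(\lambda,u)-Z_n(\lambda,v)|.
$$
The same notation applies to $\hat Z_n$; note that $|\hat Z_n(0,J)|\le n^{-1/2}$. Throughout, $\eta\in(0,1/2)$ is arbitrary and $T_\eta:=[\eta,1-\eta]$. The constant $C$ may change from line to line, and probabilities are outer probabilities where needed.

### 2.3. A deterministic comparison

Quantile regression is usually linearized by means of densities and mixing inequalities. Ranks are equally spaced, and this permits a linearization that holds for every data set without ties. For an integer $K\ge1$ and $0<r\le\tau\wedge(1-\tau)$, put
$$
A_K(\lambda,\tau,r):=n^{-1/2}\sum_{l=0}^K\ \sum_{-K<j\le K}|\hat Z_n(l\lambda,J_j)|,\qquad J_j:=\Big(\tau+\frac{(j-1)r}K,\ \tau+\frac{jr}K\Big].
$$

**Proposition 2.1.** *Let $(nV_t)_{t\le n}$ be any permutation of $1,\dots,n$. Let $\lambda\in\Lambda_n\setminus\{0,\pi\}$ and $\tau\in(0,1)$.*

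(i) *We have $|\hat Z_n(\lambda,\tau)|\le4|\hat B_n(\lambda,\tau)|+n^{-1/2}$.*

(ii) *For every $\varepsilon\in(0,1/2)$ there is an integer $K$, depending only on $\varepsilon$, with the following property. If $r\le\tau\wedge(1-\tau)$ satisfies*
$$
r\ge2n^{-1}+4n^{-1/2}|\hat Z_n(\lambda,\tau)|\qquad\text{and}\qquad r\ge KA_K(\lambda,\tau,r), \tag{2.3}
$$
*then $|\hat B_n(\lambda,\tau)-\hat Z_n(\lambda,\tau)|\le\varepsilon\sqrt n\,r$.*

The proof is in Section A.1.

## 3. Asymptotic properties

### 3.1. Assumptions

**Assumption (A1).** The process $\{Y_t\}$ is strictly stationary and ergodic, $F$ is continuous, and $\mathrm P(Y_0=Y_k)=0$ for $k\ne0$.

**Assumption (A2).** For every $\tau$, $\mathrm P(U_0\le\tau\mid\mathcal F_{-\infty})=\tau$ almost surely, where $\mathcal F_{-\infty}:=\bigcap_t\mathcal F_t$.

Assumption (A2) holds if the process is purely nondeterministic, meaning that $\mathcal F_{-\infty}$ is trivial. This includes all strongly mixing processes and all causal functions of i.i.d. sequences.

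**Assumption (A3).** $\sum_{m\ge1}\beta_1(m)^{1/2}/m<\infty$.

Assumption (A3) implies (A2). For examples, let $Y_t=\sum_{j\ge0}c_j\varepsilon_{t-j}$ with $c_0=1$ and i.i.d. innovations whose density has bounded variation. Let $T_m:=\sum_{j\ge m}c_j\varepsilon_{m-j}$, and let $T_m'$ be an independent copy. Given the innovations up to time 0, the law of $Y_m$ is a fixed law shifted by $T_m$. Hence
$$
\beta_1(m)\le\mathrm E\min\{1,C|T_m-T_m'|\}.
$$
For centered innovations with finite variance, this is at most $C(\sum_{j\ge m}c_j^2)^{1/2}$. Thus (A3) holds for fractional ARIMA models with any memory parameter $d<1/2$, and even for $c_j\sim j^{-1/2}(\log j)^{-3}$. For symmetric $\alpha$-stable innovations, it holds when $\sum_{j\ge m}|c_j|^\alpha$ decays polynomially.

Multiplying $e^{Y_t}$ by independent i.i.d. noise does not increase $\beta_1$, so long-memory stochastic volatility models are covered too. So is the Gaussian model with $c_j=(j+1)^{d-1}\cos j\omega_0$, $0<d<1/2$, which has a pole at $\omega_0$.

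### 3.2. Asymptotics of rank-based periodogram kernels

Write $\rightsquigarrow$ for weak convergence with respect to the supremum norm. Let $\mathbb G_{\omega,k}$, $k\in\mathbb Z$, be independent centered complex Gaussian processes with
$$
\mathrm E\,\mathbb G_{\omega,k}(\tau_1)\overline{\mathbb G_{\omega,k}(\tau_2)}=2\pi\mathfrak f_{\tau_1,\tau_2}(\omega),\qquad \mathrm E\,\mathbb G_{\omega,k}(\tau_1)\mathbb G_{\omega,k}(\tau_2)=0.
$$

**Theorem 3.1.** *Let (A1) and (A3) hold. There are a version of the kernel and a set $\Omega\subset(0,\pi)$ of full Lebesgue measure such that the following holds for every $\omega\in\Omega$.*

*The map $(\tau_1,\tau_2)\mapsto\mathfrak f_{\tau_1,\tau_2}(\omega)$ is continuous on $[0,1]^2$, and the $\mathbb G_{\omega,k}$ have continuous versions. For every fixed $N$, jointly in $|k|\le N$,*
$$
\hat Z_n(\lambda_k,\cdot)\rightsquigarrow\mathbb G_{\omega,k}\ \text{ on }[0,1],\qquad \hat B_n(\lambda_k,\cdot)\rightsquigarrow\mathbb G_{\omega,k}\ \text{ on }T_\eta .
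$$
*Consequently, $\hat I_{n,\tau_1,\tau_2}(\lambda_k)$ and $\hat L_{n,\tau_1,\tau_2}(\lambda_k)$ converge weakly to $\mathbb G_{\omega,k}(\tau_1)\overline{\mathbb G_{\omega,k}(\tau_2)}$ as processes on $[0,1]^2$ and $T_\eta^2$, respectively.*

**Proof.** There are three steps. To prepare for Section 4, let $N_n\ge0$ be any integer sequence with $N_n/n\to0$; the present theorem uses $N_n=N$. For a random function $G$ on $\Lambda_n$, define the seminorms
$$
\langle G\rangle^2:=\frac1{2N_n+1}\sum_{|k|\le N_n}|G(\lambda_k)|^2,\qquad
\|G\|_{\omega,n}^2:=\sup_{M\ge1}\frac1M\sum_{\lambda\in\Lambda_n:\,|\lambda-\omega|\le2\pi M/n}\mathrm E|G(\lambda)|^2 .
$$
For fixed $l\ge1$ and large $n$, the frequencies $l\lambda_k$, $|k|\le N_n$, are distinct and lie within $2\pi l(N_n+1)/n$ of $l\omega$. Therefore
$$
\mathrm E\langle G(l\,\cdot)\rangle^2\le l\,\|G\|_{l\omega,n}^2. \tag{3.1}
$$

*Step 1: known marginal distribution.* The main estimate, proved in Section A.2, is
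$$
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\|\operatorname{osc}_\delta Z_n\|_{\omega,n}=0\qquad\text{for almost every }\omega\in\mathbb T. \tag{3.2}
$$
Let $\Omega$ consist of those $\omega\in(0,\pi)$ for which (3.2) holds at every multiple $l\omega$, $l\ge1$, and for which Lemma A.2 holds with the dyadic rationals as levels. This set has full measure. Fix $\omega\in\Omega$.

By (3.1) and (3.2), the processes $Z_n(\lambda_k,\cdot)$, $|k|\le N$, are asymptotically equicontinuous, and they vanish at 0. They are therefore asymptotically tight, and all weak limit points have continuous paths ([25], Theorem 1.5.7 and Addendum 1.5.8). Lemma A.2(ii) identifies the limit on the dyadic rationals. So the processes converge jointly to independent continuous Gaussian processes.

The covariance of a continuous Gaussian process is continuous. Thus $\mathfrak f_{\tau_1,\tau_2}(\omega)$ extends continuously from dyadic levels to $[0,1]^2$. By (2.2), the extension is a version of the kernel.

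*Step 2: ranks.* Let $\hat q_n(\tau)$ be the $\lfloor n\tau\rfloor$th order statistic of $U_1,\dots,U_n$, with the value 0 if $n\tau<1$. Since $\sum_te^{-\mathrm it\lambda}=0$ for $\lambda\in\Lambda_n\setminus\{0\}$, we have for those frequencies
$$
\hat Z_n(\lambda,\tau)=Z_n(\lambda,\hat q_n(\tau)),\qquad\text{where }\sup_\tau|\hat q_n(\tau)-\tau|\to0\ \text{ a.s.} \tag{3.3}
$$
The convergence follows from the Glivenko–Cantelli theorem for ergodic sequences.

Fix $\delta>0$. Almost surely, for large $n$, we then have $\operatorname{osc}_\delta\hat Z_n\le\operatorname{osc}_{3\delta}Z_n+n^{-1/2}$ on $\Lambda_n$, and $\sup_\tau|\hat Z_n-Z_n|\le\operatorname{osc}_\delta Z_n$ on $\Lambda_n\setminus\{0\}$. Also, $\sup_\tau|Z_n|\le\lceil1/\delta\rceil\operatorname{osc}_\delta Z_n$. Hence (3.1) and (3.2) give
$$
\big\langle\sup_\tau|\hat Z_n-Z_n|\big\rangle=o_{\mathrm P}(1),\qquad\big\langle\sup_\tau|\hat Z_n|\big\rangle=O_{\mathrm P}(1), \tag{3.4}
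$$
and, for all $l\ge0$ and $x>0$,
$$
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathrm P\big(\langle\operatorname{osc}_\delta\hat Z_n(l\,\cdot)\rangle>x\big)=0. \tag{3.5}
$$
The assertion about $\hat Z_n$ follows from Step 1 and (3.4).

*Step 3: quantile regression.* Fix $\varepsilon$, take $K$ from Proposition 2.1, and let $\delta\le\eta$. Define $r(\lambda)$ by
$$
\sqrt n\,r(\lambda):=2n^{-1/2}+4\sup_\tau|\hat Z_n(\lambda,\tau)|+2K^2\sum_{l=0}^K\operatorname{osc}_\delta\hat Z_n(l\lambda).
$$
By Lemma A.3, almost surely $\max_\lambda r(\lambda)\le\delta$ for large $n$. Then $r(\lambda)$ satisfies (2.3) for all $\tau\in T_\eta$, so
$$
\big\langle\sup_{\tau\in T_\eta}|\hat B_n-\hat Z_n|\big\rangle\le\varepsilon\Big(2n^{-1/2}+4\big\langle\sup_\tau|\hat Z_n|\big\rangle+2K^2\sum_{l=0}^K\langle\operatorname{osc}_\delta\hat Z_n(l\,\cdot)\rangle\Big).
$$
Let $n\to\infty$, then $\delta\downarrow0$, then $\varepsilon\downarrow0$. By (3.4) and (3.5),
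$$
\big\langle\sup_{\tau\in T_\eta}|\hat B_n-\hat Z_n|\big\rangle=o_{\mathrm P}(1). \tag{3.6}
$$
This proves the assertion about $\hat B_n$. The last statement follows from the continuous mapping theorem. ∎

In particular, if $\omega\in\Omega$ and $\mathfrak f_{\tau,\tau}(\omega)>0$, then
$$
\frac1{\pi\mathfrak f_{\tau,\tau}(\omega)}\sum_{|k|\le N}\hat L_{n,\tau,\tau}(\lambda_k)\ \xrightarrow{\ \mathcal L\ }\ \chi^2_{4N+2}.
$$
The classical chi-square confidence intervals thus remain asymptotically exact, and no memory parameter has to be estimated.

## 4. Smoothed periodograms

Consistency requires smoothing. Define
$$
\hat{\mathfrak f}^{L}_{n,\tau_1,\tau_2}(\omega):=\frac1{2\pi}\sum_{|k|\le N_n}W_n(k)\hat L_{n,\tau_1,\tau_2}(\lambda_k),
$$
and define $\hat{\mathfrak f}^{I}_{n,\tau_1,\tau_2}$ in the same way from $\hat I_n$.

**Assumption (A4).** $N_n\to\infty$ and $N_n/n\to0$. The weights are nonnegative, sum to one, and satisfy $\max_kW_n(k)=O(1/N_n)$.

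This assumption does not tie the bandwidth to the strength of the dependence.

**Theorem 4.1.** *Let (A1), (A3) and (A4) hold. For every $\omega\in\Omega$,*
$$
\sup_{\tau_1,\tau_2\in[0,1]}\big|\hat{\mathfrak f}^I_{n,\tau_1,\tau_2}(\omega)-\mathfrak f_{\tau_1,\tau_2}(\omega)\big|+\sup_{\tau_1,\tau_2\in T_\eta}\big|\hat{\mathfrak f}^L_{n,\tau_1,\tau_2}(\omega)-\mathfrak f_{\tau_1,\tau_2}(\omega)\big|=o_{\mathrm P}(1).
$$

**Proof.** For functions $G,G'$ on $\Lambda_n$, write
$$
\mathcal S(G,G')(\omega):=\frac1{2\pi}\sum_{|k|\le N_n}W_n(k)G(\lambda_k)\overline{G'(\lambda_k)}.
$$
By (A4), $|\mathcal S(G,G')(\omega)|\le C\langle G\rangle\langle G'\rangle$. In view of (3.4) and (3.6), we may replace $\hat B_n$ and $\hat Z_n$ by $Z_n$. By (3.2) and the continuity of the kernel, it then suffices to consider levels in a finite dyadic grid. For these, Lemma A.2(iii) applies. ∎

If the supremum over the levels is taken after integrating over the frequencies, no rate is needed.

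**Theorem 4.2.** *Let (A1), (A2) and (A4) hold. Then*
$$
\sup_{\tau_1,\tau_2\in T_\eta}\int_{\mathbb T}\big|\hat{\mathfrak f}^L_{n,\tau_1,\tau_2}(\omega)-\mathfrak f_{\tau_1,\tau_2}(\omega)\big|\,d\omega=o_{\mathrm P}(1).
$$
*The same holds for $\hat{\mathfrak f}^I_n$, with $[0,1]$ in place of $T_\eta$.*

**Proof.** Put $|G|_n^2:=n^{-1}\sum_{\lambda\in\Lambda_n}|G(\lambda)|^2$. Then
$$
\int_{\mathbb T}|\mathcal S(G,G')|\,d\omega\le|G|_n|G'|_n. \tag{4.1}
$$

*Step 1.* We show that
$$
\sup_{\tau\in T_\eta}|\hat B_n(\cdot,\tau)-\hat Z_n(\cdot,\tau)|_n\to0\quad\text{a.s.} \tag{4.2}
$$
Parseval's identity gives $|\hat Z_n(\cdot,\tau)|_n\le1$ and $|\hat Z_n(\cdot,J)|_n^2\le2|J|+1/n$. For $l\ge1$, the map $\lambda\mapsto l\lambda$ is at most $l$-to-one on $\Lambda_n$. Together with $|\hat Z_n(0,J)|\le n^{-1/2}$, this yields
$$
\sum_{\lambda\in\Lambda_n}A_K(\lambda,\tau,r)^2\le C_Kr\qquad\text{for }r\ge1/n. \tag{4.3}
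$$

Fix $\varepsilon$, the corresponding $K$, and $\delta\le\eta$. By Lemma A.3, almost surely for large $n$, the value $r=\delta$ satisfies (2.3) for all $\lambda$ and all $\tau\in T_\eta$. Given $\tau$, let $r_\lambda$ be the smallest of $\delta,\delta/2,\delta/4,\dots$ that satisfies (2.3). Then $r_\lambda/2\ge1/n$, and $r_\lambda/2$ violates (2.3). Hence
$$
r_\lambda^2\le32n^{-2}+128n^{-1}|\hat Z_n(\lambda,\tau)|^2+4K^2\sum_{j\ge1:\ \delta2^{-j}\ge1/n}A_K(\lambda,\tau,\delta2^{-j})^2 .
$$
Summing over $\lambda$ and using (4.3) gives $\sum_\lambda r_\lambda^2\le160+C_K'\delta$.

By Proposition 2.1(ii), the square of the left-hand side of (4.2) is at most $\varepsilon^2(160+C_K'\delta)+o(1)$. The last term comes from $\lambda\in\{0,\pi\}$ and is controlled by Lemma A.3. Letting $\delta\downarrow0$ and then $\varepsilon\downarrow0$ proves (4.2).

*Step 2.* By (3.3), Parseval's identity and the Glivenko–Cantelli theorem,
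$$
|\hat Z_n(\cdot,\tau)-Z_n(\cdot,u)|_n^2\le2|\tau-u|+o(1)
$$
almost surely, uniformly in $\tau$ and $u$. In view of (2.2), (4.1) and (4.2), it remains to show that $\mathcal S(Z_n(\cdot,u_1),Z_n(\cdot,u_2))\to\mathfrak f_{u_1,u_2}$ in $L_1(d\omega\times\mathrm P)$ for fixed $u_1,u_2$.

Convergence in measure follows from Lemma A.2(iii). For $u_1=u_2=u$, both sides are nonnegative with integral $u(1-u)$, so Scheffé's lemma gives convergence in $L_1$. For $u_1\ne u_2$, the modulus is at most the average of the two diagonal terms and is therefore uniformly integrable. ∎

## 5. Sharpness of the threshold

**Theorem 5.1.** *Let $\psi(m)\to\infty$ arbitrarily slowly. There is a process satisfying (A1) and (A2), with*
$$
\beta(m)=O\Big(\psi(m)\Big(\frac{\log\log m}{\log m}\Big)^2\Big),
$$
*and a countable set $\mathcal T\subset[1/6,5/6]$, such that for almost every $\omega\in(0,\pi)$:*

(i) *$\sup_{\tau\in\mathcal T}\mathfrak f_{\tau,\tau}(\omega)=\infty$;*

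(ii) *the suprema over $\tau\in T_{1/7}$ of $\hat I_{n,\tau,\tau}(g_n(\omega))$ and of $\hat L_{n,\tau,\tau}(g_n(\omega))$ tend to infinity in probability. Under (A4), so do those of $\hat{\mathfrak f}^I_{n,\tau,\tau}(\omega)$ and $\hat{\mathfrak f}^L_{n,\tau,\tau}(\omega)$.*

With $\psi(m)=\log\log m$, a single process has $\beta_1(m)\le\beta(m)=O((\log m)^{-a})$ for all $a<2$. Since $\mathcal T$ is countable, (i) does not depend on the version of the kernel.

**Proof.** Put $h(m):=(\log\log m/\log m)^2$, which decreases for $m\ge16$. For arbitrarily large $L$, Lemma B.1 provides a permutation $\sigma$ of $\{0,\dots,L-1\}$ and a symmetric random vector $\mathbf a\in[-1,1]^L$ such that
$$
\max_{0\le r\le L}\ \frac1L\,\mathrm E\Big|\sum_{u:\,\sigma(u)<r}a_ue^{-\mathrm iu\omega}\Big|^2\ge\frac{c}{h(L)},\qquad\omega\in E_L. \tag{5.1}
$$
Here $c>0$ is absolute, and the measure of $\mathbb T\setminus E_L$ tends to zero.

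Choose such lengths $16\le L_1<L_2<\cdots$, with associated $\sigma_i$ and $\mathbf a^{(i)}$, and put $p_i:=ih(L_i)$. Let the lengths grow so fast that $p_1\le1/4$, $p_{i+1}\le p_i/2$, and $\psi(m)\ge i+1$ for all $m\ge L_i$.

*Step 1: the process.* For $i\ge1$ and $s\in\mathbb Z$, block $(i,s)$ covers the times $s,\dots,s+L_i-1$. It is *active* with probability $p_i/L_i$, in which case it carries a mark $\mathbf a$ distributed as $\mathbf a^{(i)}$. Let $\epsilon_{i,s}$ record its state and its mark. Let $\zeta_t,\zeta_t'$ be uniform on $(0,1)$. All these variables are independent.

If $t=s+u$ is covered by exactly one active block $(i,s)$, with mark $\mathbf a$, put
$$
Y_t:=\begin{cases}(\sigma_i(u)+\zeta_t)/L_i&\text{if }\zeta_t'\le(1+a_u)/2,\\ 1+\zeta_t&\text{otherwise.}\end{cases}
$$
In all other cases put $Y_t:=3\zeta_t-1$.

This process is stationary, has a continuous marginal distribution and has no ties. The expected number of active blocks covering a given time is $\sum_ip_i\le1/2$. Hence $F(0)\ge1/6$ and $F(1)\le5/6$. Let $\mathcal T:=\{F(r/L_i):i\ge1,\ 0\le r\le L_i\}$.

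*Step 2: mixing.* The only variables on which both $(Y_t)_{t\le0}$ and $(Y_t)_{t\ge m}$ depend are the $\epsilon_{i,s}$ whose blocks cover both 0 and $m$. Replace these by independent copies in the definition of $(Y_t)_{t\ge m}$. The result has the same law and is independent of $\mathcal F_0$. It coincides with the original unless one of these blocks, or its copy, is active. So, for $L_{i-1}\le m<L_i$,
$$
\beta(m)\le2\sum_{j\ge i}p_j\le4ih(L_i)\le4\psi(m)h(m).
$$
In particular $\beta(m)\to0$, which gives ergodicity and (A2).

*Step 3: the kernel.* Let $\tau=F(r/L_i)$ and $1\le s\le n-L_i+1$. The probability $\varrho_i$ that a given time in block $(i,s)$ is covered by no other active block depends only on $i$, and $\varrho_i\ge1/2$. On the event that $(i,s)$ is active with mark $\mathbf a$, we therefore have
$$
\mathrm E[Z_n(\omega,\tau)\mid\epsilon_{i,s}]=\text{const}+\frac{\varrho_i}{2\sqrt n}\,e^{-\mathrm is\omega}\sum_{u:\,\sigma_i(u)<r}a_ue^{-\mathrm iu\omega},
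$$
where the constant does not depend on $\mathbf a$.

For distinct $s$, these conditional expectations are projections of the centered variable $Z_n(\omega,\tau)$ onto mutually orthogonal subspaces. Bessel's inequality and the symmetry of $\mathbf a$ give
$$
\mathrm E|Z_n(\omega,\tau)|^2\ge\frac{n-L_i+1}{n}\cdot\frac{p_i}{16L_i}\,\mathrm E\Big|\sum_{u:\,\sigma_i(u)<r}a^{(i)}_ue^{-\mathrm iu\omega}\Big|^2 .
$$
The left-hand side is a Fejér mean of $2\pi\mathfrak f_{\tau,\tau}$. Fejér means of an integrable function converge to it almost everywhere ([27], Chapter III). By (5.1),
$$
\sup_{\tau\in\mathcal T}2\pi\mathfrak f_{\tau,\tau}(\omega)\ge ci/16\qquad\text{for almost every }\omega\in E_{L_i}.
$$
Almost every $\omega$ lies in infinitely many $E_{L_i}$, which proves (i).

*Step 4: the estimators.* For $\tau\in\mathcal T$, let $\hat\tau:=n^{-1}\sum_{t\le n}I\{U_t\le\tau\}$. Almost surely $\hat\tau\in T_{1/7}$ for large $n$, and $\hat Z_n(\lambda,\hat\tau)=Z_n(\lambda,\tau)$ on $\Lambda_n\setminus\{0\}$.

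By Lemma A.2, for almost every $\omega$, the variable $\hat I_{n,\hat\tau,\hat\tau}(g_n(\omega))$ converges in law to $\pi\mathfrak f_{\tau,\tau}(\omega)\chi_2^2$, and $\hat{\mathfrak f}^I_{n,\hat\tau,\hat\tau}(\omega)\to\mathfrak f_{\tau,\tau}(\omega)$ in probability. By (i), $\mathfrak f_{\tau,\tau}(\omega)$ can be made arbitrarily large. This proves (ii) for the clipped periodograms, and Proposition 2.1(i) transfers it to the Laplace periodograms. ∎

## Appendix A: Technical details for Sections 2–4

### A.1. Proof of Proposition 2.1

Put $\mathbf c_t:=(1,\cos t\lambda,\sin t\lambda)'$. Then $\mathbf Q:=n^{-1}\sum_t\mathbf c_t\mathbf c_t'=\operatorname{diag}(1,1/2,1/2)$.

(i) At a minimizer, zero is a subgradient. So there are $\xi_t\in[0,1]$ with $\sum_t(\xi_t-\tau)\mathbf c_t=0$, where $\xi_t=1$ if $V_t$ is below its fitted value and $\xi_t=0$ if it is above.

All fitted values lie in $[\hat a-b,\hat a+b]$, where $b:=(\hat b_1^2+\hat b_2^2)^{1/2}$. Since $\sum_t\xi_t=n\tau$,
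$$
\#\{t:V_t<\hat a-b\}\le n\tau\le\#\{t:V_t\le\hat a+b\}.
$$
Thus $\xi_t=I\{V_t\le\tau\}$ unless $V_t$ lies in that interval, which happens for at most $2nb+1$ indices. Therefore
$$
|\hat Z_n(\lambda,\tau)|=n^{-1/2}\Big|\sum_te^{-\mathrm it\lambda}\big(I\{V_t\le\tau\}-\xi_t\big)\Big|\le2\sqrt n\,b+n^{-1/2},
$$
which is (i).

(ii) For $\vartheta\in\mathbb R^3$, let $h_\vartheta(x):=\vartheta_0+\vartheta_1\cos x+\vartheta_2\sin x$, and use the norm
$$
\|\vartheta\|:=\sup_x|h_\vartheta(x)|=|\vartheta_0|+(\vartheta_1^2+\vartheta_2^2)^{1/2}.
$$
Then $\vartheta'\mathbf Q\vartheta\ge\|\vartheta\|^2/3$. Define $\Phi(y,v):=(y-v)_+$ for $v>0$ and $\Phi(y,v):=(v-y)_+$ for $v\le0$. By Knight's identity [17], $(\hat a-\tau,\hat b_1,\hat b_2)'$ minimizes the convex function
$$
H(\vartheta):=-\vartheta'\boldsymbol\zeta+\frac1n\sum_t\Phi\big(h_\vartheta(t\lambda),V_t-\tau\big),\qquad\boldsymbol\zeta:=\frac1n\sum_t\mathbf c_t\big(\tau-I\{V_t\le\tau\}\big).
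$$
We compare it with
$$
H^*(\vartheta):=-\vartheta'\boldsymbol\zeta+\frac1n\sum_t\int_{\mathbb R}\Phi\big(h_\vartheta(t\lambda),v\big)\,dv=-\vartheta'\boldsymbol\zeta+\tfrac12\vartheta'\mathbf Q\vartheta .
$$
The minimizer $\vartheta^*=\mathbf Q^{-1}\boldsymbol\zeta$ of $H^*$ satisfies $|\vartheta_0^*|\le1/n$ and $-\frac{\sqrt n}2(\vartheta_1^*-\mathrm i\vartheta_2^*)=\hat Z_n(\lambda,\tau)$. By (2.3), $\|\vartheta^*\|\le r/2$.

Let $\|\vartheta\|\le r$. The function $\Phi(h_\vartheta(x),v)$ takes values in $[0,r]$ and vanishes unless $-r<v\le r$. It is $r$-Lipschitz in $x$, and 1-Lipschitz in $v$ on each of $v\le0$ and $v>0$.

Let $p_j$ be the Fejér mean of degree $K$ of $x\mapsto\Phi(h_\vartheta(x),jr/K)$. Its coefficients have modulus at most $r$, and it approximates that function uniformly within $CrK^{-1/2}$. Hence
$$
\Big|\Phi\big(h_\vartheta(x),u-\tau\big)-\sum_{-K<j\le K}p_j(x)I\{u\in J_j\}\Big|\le CrK^{-1/2}I\{-r<u-\tau\le r\}.
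$$
Write $A:=A_K(\lambda,\tau,r)$. Expanding $p_j$ gives
$$
\Big|\frac1n\sum_t\sum_jp_j(t\lambda)\big(I\{V_t\in J_j\}-|J_j|\big)\Big|\le2rA.
$$
The terms with $l=0$ in $A$ show that the proportion of the $V_t$ in $(\tau-r,\tau+r]$ is at most $2r+A$. Since $A\le r/K$, we conclude that
$$
|H(\vartheta)-H^*(\vartheta)|\le2rA+CrK^{-1/2}(4r+A)\le C_0r^2K^{-1/2},
$$
with an absolute constant $C_0$.

Choose $K$ with $2C_0K^{-1/2}<\varepsilon^2/6$. On the sphere $\|\vartheta-\vartheta^*\|=\varepsilon r$ we have $H^*(\vartheta)-H^*(\vartheta^*)\ge\varepsilon^2r^2/6$, and so $H(\vartheta)>H(\vartheta^*)$. By convexity, every minimizer of $H$ lies inside this sphere. This proves (ii). ∎

### A.2. Proof of (3.2)

We chain over dyadic intervals of levels. At resolution $2^{-k}$, we remove the part of each observation that can be predicted about $2^{k/12}$ steps ahead. Martingale inequalities control what is left. The removed part has small spectral mass, so it is small at most frequencies.

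*Step 1: splitting the observations.* Fix $m$. Let $\Pi$ be the joint law of $((Y_s)_{s\le0},U_m)$, and let $\Pi'$ be the product of its two marginals. Let $w:=d(\Pi\wedge\Pi')/d\Pi$, which takes values in $[0,1]$, and put $w_t:=w((Y_s)_{s\le t-m},U_t)$.

The measure $\Pi\wedge\Pi'$ is dominated by $\Pi'$ and has mass at least $1-\beta_1(m)$. Hence, for every interval $J$,
$$
e_t(J):=\mathrm E\big[w_tI\{U_t\in J\}\mid\mathcal F_{t-m}\big]\le|J|,\qquad\mathrm E(1-w_t)\le\beta_1(m). \tag{A.1}
$$
Write $I\{U_t\in J\}-|J|=\xi_t(J)+\xi_t'(J)$, where
$$
\xi_t(J):=w_tI\{U_t\in J\}-e_t(J),\qquad\xi_t'(J):=(1-w_t)I\{U_t\in J\}-\big(|J|-e_t(J)\big).
$$
Let $\mathcal D_k$ be the partition of $(0,1]$ into intervals of length $2^{-k}$. For $J\in\mathcal D_k$, we use this splitting with $m=m_k:=\lceil2^{k/12}\rceil$. Correspondingly, $Z_n(\lambda,J)=S_k(\lambda,J)+S_k'(\lambda,J)$.

Since $\beta_1$ is nonincreasing, (A3) and two applications of Cauchy's condensation test give
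$$
\sum_k\beta_1(m_k)^{1/2}<\infty,\qquad\sum_{\kappa\in\{1,2,4,\dots\}}\kappa\,\beta_1(m_\kappa)^{1/2}<\infty. \tag{A.2}
$$
For large $n$, let $\kappa=\kappa(n)$ be the power of two with $2^{\kappa/2}<n\le2^\kappa$.

*Step 2: the unpredictable part.* Let $k\le\kappa$ and $m=m_k$. Along each residue class modulo $m$, the $\xi_t(J)$ are martingale differences. They are bounded by 1 and, by (A.1), have conditional variances at most $|J|$.

Rosenthal's inequality ([12], Theorem 2.12) bounds the fourth moment of a martingale by a constant times the second moment of its predictable variation plus the sum of the fourth moments of its increments. Applying it to the $m$ classes gives
$$
\mathrm E|S_k(\lambda,J)|^4\le\frac{Cm^4}{n^2}\Big(\frac{n^2|J|^2}{m^2}+\frac{n|J|}m\Big).
$$
As $n>2^{k/2}$, the sum over $J\in\mathcal D_k$ is at most $C(m^22^{-k}+m^3/n)\le C2^{-k/4}$. Thus, for every $\lambda$,
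$$
\Big(\mathrm E\max_{J\in\mathcal D_k}|S_k(\lambda,J)|^2\Big)^{1/2}\le C2^{-k/16}. \tag{A.3}
$$

*Step 3: the predictable part.* The variable $\xi_t'(J)$ is a difference of two terms in $[0,1]$, so its square is at most their sum. Summed over $J\in\mathcal D_k$, each term has expectation $\mathrm E(1-w_t)$.

Let $\mu_k$ be the sum over $J\in\mathcal D_k$ of the spectral measures of the stationary sequences $(\xi_t'(J))_t$. Then $\mu_k(\mathbb T)\le2\beta_1(m_k)$. Bounding a maximum of squares by their sum, we obtain from Lemma A.1 and (A.2)
$$
\Big\|\max_{J\in\mathcal D_k}|S_k'(\cdot,J)|\Big\|_{\omega,n}\le C\mathcal M\mu_k(\omega)^{1/2},\qquad\sum_k\mathcal M\mu_k(\omega)^{1/2}<\infty\ \text{ a.e.}, \tag{A.4}
$$
where $\mathcal M$ is the maximal operator defined in Section A.3.

*Step 4: intervals shorter than $2^{-\kappa}$.* Now take $m=m_\kappa$, and define
$$
\Gamma_n(\lambda):=\sup_u\Big|n^{-1/2}\sum_{t=1}^ne^{-\mathrm it\lambda}(1-w_t)I\{U_t\le u\}\Big|.
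$$
If $J'$ is a subinterval of $J\in\mathcal D_\kappa$, then by (A.1)
$$
\begin{aligned}
|Z_n(\lambda,J')|&\le n^{-1/2}\sum_{t=1}^n\big(w_tI\{U_t\in J\}+|J|\big)+2\Gamma_n(\lambda)\\
&\le|S_\kappa(0,J)|+2^{1-\kappa/2}+2\Gamma_n(\lambda).
\end{aligned}\tag{A.5}
$$
We need a bound on $\Gamma_n$ that holds simultaneously for all $n$ with the same $\kappa$.

Put $T:=2^{\kappa+1}$, and let $R_t$ be the rank of $U_t$ among $U_1,\dots,U_T$. For each dyadic block $D=\{j2^i+1,\dots,(j+1)2^i\}\subset\{1,\dots,T\}$, define $x_t^D:=(1-w_t)I\{R_t\in D\}$ for $1\le t\le T$, and $x_t^D:=0$ otherwise.

Every initial segment of $\{1,\dots,T\}$ is a disjoint union of at most $\kappa+1$ such blocks. For $0\le s<T/2$, the window $s+1,\dots,s+n$ lies in $\{1,\dots,T\}$. By stationarity, we may compute $\mathrm E\Gamma_n(\lambda)^2$ on any of these windows. Averaging over them and using the Cauchy–Schwarz inequality gives
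$$
\mathrm E\Gamma_n(\lambda)^2\le\frac{2(\kappa+1)}T\sum_D\mathrm E\sum_{s\in\mathbb Z}\frac1n\Big|\sum_{t=1}^ne^{-\mathrm it\lambda}x_{s+t}^D\Big|^2 .
$$
By Parseval's identity in $s$, the right-hand side equals $\int\Psi_n(\lambda-y)\,\nu_\kappa(dy)$, where $\Psi_n$ is the Fejér kernel of Section A.3 and
$$
\nu_\kappa(dy):=\frac{2(\kappa+1)}T\sum_D\mathrm E\Big|\sum_tx_t^De^{-\mathrm ity}\Big|^2\frac{dy}{2\pi}.
$$
This measure depends on $n$ only through $\kappa$. Each rank lies in $\kappa+2$ blocks, so $\nu_\kappa(\mathbb T)\le C\kappa^2\beta_1(m_\kappa)$. By Lemma A.1 and the second part of (A.2),
$$
\|\Gamma_n\|_{\omega,n}\le C\mathcal M\nu_{\kappa(n)}(\omega)^{1/2}\to0\qquad\text{for almost every }\omega. \tag{A.6}
$$

*Step 5: chaining.* Round each level down to the dyadic grids of orders $k_0,\dots,\kappa$. This gives
$$
\operatorname{osc}_{2^{-k_0}}Z_n(\lambda)\le2\sum_{k=k_0}^\kappa\max_{J\in\mathcal D_k}|Z_n(\lambda,J)|+2\max_{J\in\mathcal D_\kappa}\sup_{J'\subset J}|Z_n(\lambda,J')|.
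$$
Note that $\|G\|_{\omega,n}^2\le3\max_\lambda\mathrm E|G(\lambda)|^2$. Combining (A.3)–(A.6), we obtain for almost every $\omega$
$$
\limsup_{n\to\infty}\|\operatorname{osc}_{2^{-k_0}}Z_n\|_{\omega,n}\le C\sum_{k\ge k_0}\big(2^{-k/16}+\mathcal M\mu_k(\omega)^{1/2}\big).
$$
The right-hand side tends to zero as $k_0\to\infty$. ∎

### A.3. Three auxiliary lemmas

Let $\Psi_n(x):=n^{-1}|\sum_{t=1}^ne^{\mathrm itx}|^2$. If a stationary sequence $(X_t)$ has spectral measure $\mu$, meaning that $\mathrm EX_k\overline{X_0}=\int e^{\mathrm ikx}\mu(dx)$, then
$$
\mathrm E\Big|n^{-1/2}\sum_{t=1}^ne^{-\mathrm it\lambda}X_t\Big|^2=\int\Psi_n(\lambda-x)\,\mu(dx). \tag{A.7}
$$
For a finite measure $\mu$ on $\mathbb T$, let $\mathcal M\mu(\omega):=\sup_{r>0}(2r)^{-1}\mu\{x:|x-\omega|\le r\}$.

**Lemma A.1.** (i) *If $\mathrm E|G(\lambda)|^2\le\int\Psi_n(\lambda-x)\mu(dx)$ for all $\lambda\in\Lambda_n$, then $\|G\|_{\omega,n}^2\le C\mathcal M\mu(\omega)$, with $C$ absolute.*

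(ii) *If $\sum_k\mu_k(\mathbb T)^{1/2}<\infty$, then $\sum_k(\mathcal M\mu_k)^{1/2}<\infty$ almost everywhere.*

**Proof.** (i) For $M\ge1$, let $\phi(x):=M^{-1}\sum\Psi_n(\lambda-x)$, summed over the at most $3M$ frequencies $\lambda\in\Lambda_n$ within $2\pi M/n$ of $\omega$. Since $\sum_{\lambda\in\Lambda_n}\Psi_n(\lambda-x)=n$, we have $\phi\le n/M$. Since $\Psi_n(y)\le\pi^2/(n|y|^2)$, we have $\phi(x)\le C/(n|x-\omega|^2)$ for $|x-\omega|\ge4\pi M/n$. Splitting the latter region into dyadic annuli gives $\int\phi\,d\mu\le C\mathcal M\mu(\omega)$.

(ii) The Hardy–Littlewood inequality states that $\{\mathcal M\mu>y\}$ has measure at most $C\mu(\mathbb T)/y$. Hence $\int_{\mathbb T}(\mathcal M\mu)^{1/2}\le C\mu(\mathbb T)^{1/2}$, and the claim follows by summation. ∎

**Lemma A.2.** *Let (A1) and (A2) hold.*

(i) *The kernel (2.1) exists.*

*Let $\mathcal T\subset[0,1]$ be countable. For all $\omega$ outside a null set, which does not depend on the weights, the following also hold.*

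(ii) *The finite-dimensional distributions of $(Z_n(\lambda_k,\tau))_{k\in\mathbb Z,\tau\in\mathcal T}$ converge to those of $(\mathbb G_{\omega,k}(\tau))$.*

(iii) *Under (A4), $\mathcal S(Z_n(\cdot,\tau_1),Z_n(\cdot,\tau_2))(\omega)\to\mathfrak f_{\tau_1,\tau_2}(\omega)$ in probability for all $\tau_1,\tau_2\in\mathcal T$.*

**Proof.** Put $X_t(\tau):=I\{U_t\le\tau\}-\tau$ and $\mathcal P_s:=\mathrm E(\cdot\mid\mathcal F_s)-\mathrm E(\cdot\mid\mathcal F_{s-1})$. Following [23], define
$$
D_s^m(\omega,\tau):=\sum_{j=0}^{m-1}e^{-\mathrm ij\omega}\mathcal P_sX_{s+j}(\tau),\qquad\mathfrak f^m_{\tau_1,\tau_2}(\omega):=\frac1{2\pi}\mathrm ED_0^m(\omega,\tau_1)\overline{D_0^m(\omega,\tau_2)}.
$$
By orthogonality of the projections, $\mathfrak f^m$ is the cross-spectral density of the sequences
$$
X_t^m:=\sum_{j=0}^{m-1}\mathcal P_{t-j}X_t=X_t-\mathrm E(X_t\mid\mathcal F_{t-m}).
$$
Since $\sum_j\mathrm E|\mathcal P_0X_j|^2\le1$, the $D_0^m$ converge in $L_2(d\omega\times\mathrm P)$. So the $\mathfrak f^m$ converge in $L_1$. By (A2), $X_t^m\to X_t$ in $L_2$, and the limit of the $\mathfrak f^m$ satisfies (2.1). This proves (i).

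Let $\mu_{m,\tau}$ be the spectral measure of $\mathrm E(X_t(\tau)\mid\mathcal F_{t-m})$. Its mass tends to zero. By Lemma A.1(ii) and a diagonal argument, there is a subsequence of values of $m$ along which, for almost every $\omega$ and all levels in $\mathcal T$,
$$
\mathfrak f^m_{\tau_1,\tau_2}(\omega)\to\mathfrak f_{\tau_1,\tau_2}(\omega),\qquad\mathcal M\mu_{m,\tau}(\omega)\to0. \tag{A.8}
$$
The shift on $L_2(\sigma(Y_t:t\in\mathbb Z))$ has countably many eigenvalues. Fix $\omega$ such that (A.8) holds and $e^{2\mathrm i\omega}$ is not an eigenvalue.

Changing the order of summation gives
$$
\sum_{t=1}^ne^{-\mathrm it\lambda}X_t^m=\sum_{s=1}^ne^{-\mathrm is\lambda}D_s^m(\lambda,\cdot)+O(m^2).
$$
The $D_s^m$ are martingale differences, so replacing $D_s^m(\lambda,\cdot)$ by $D_s^m(\omega,\cdot)$ changes the sum by $O(m^2|\lambda-\omega|\sqrt n)$ in $L_2$. Put $Z_n^m(\lambda,\tau):=n^{-1/2}\sum_{s=1}^ne^{-\mathrm is\lambda}D_s^m(\omega,\tau)$. By (3.1) and Lemma A.1(i),
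$$
\limsup_{n\to\infty}\mathrm E\big\langle Z_n(\cdot,\tau)-Z_n^m(\cdot,\tau)\big\rangle^2\le C\mathcal M\mu_{m,\tau}(\omega).
$$
In view of (A.8), it suffices to prove (ii) and (iii) for $Z_n^m$ and $\mathfrak f^m$, with $m$ fixed.

Collect finitely many levels in a vector $\mathbf D_s$. These vectors are bounded, stationary and ergodic martingale differences. Put $\Sigma:=\mathrm E\mathbf D_0\mathbf D_0^*$. By (A.7) and dominated convergence, $n^{-1}\sum_se^{-\mathrm is\theta_n}\xi_s\to0$ in $L_2$ whenever $\theta_n\to\theta$ and the spectral measure of the stationary sequence $(\xi_s)$ has no atom at $\theta$.

Apply this to $\mathbf D_s\mathbf D_s^*-\Sigma$ at $\theta=0$, and to $\mathbf D_s\mathbf D_s'$ at $\theta=2\omega$. We obtain, in probability,
$$
\frac1n\sum_se^{-\mathrm is(\lambda_k-\lambda_l)}\mathbf D_s\mathbf D_s^*\to I\{k=l\}\Sigma,\qquad\frac1n\sum_se^{-\mathrm is(\lambda_k+\lambda_l)}\mathbf D_s\mathbf D_s'\to0.
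$$
Thus every real linear combination of the real and imaginary parts of the $Z_n^m(\lambda_k,\tau)$ is a martingale sum with increments $O(n^{-1/2})$, whose sum of squared increments converges in probability to the required variance. Such sums are asymptotically normal ([12], Theorem 3.2). This proves (ii).

For (iii), put $\alpha_j:=\sum_kW_n(k)e^{-\mathrm ij\lambda_k}$. The smoothed product is an entry of
$$
\frac1{2\pi n}\sum_{s,t=1}^n\alpha_{s-t}\mathbf D_s\mathbf D_t^*.
$$
The terms with $s=t$ converge to $\Sigma/(2\pi)$ by the ergodic theorem. The sum over $t<s$ is a martingale in $s$. By boundedness and orthogonality, its second moment is at most
$$
\frac{C_m}n\sum_{j=0}^{n-1}|\alpha_j|^2=C_m\sum_kW_n(k)^2\to0.
$$
The sum over $s<t$ is treated in the same way. ∎

The next lemma is a form of the uniform Wiener–Wintner theorem (Bourgain [3]). We include a short proof.

**Lemma A.3.** *Under (A1) and (A2), $\max_{\lambda\in\Lambda_n}\sup_\tau n^{-1/2}|\hat Z_n(\lambda,\tau)|\to0$ almost surely.*

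**Proof.** Fix $\tau$. The Fourier coefficients of the measure $|Z_n(x,\tau)|^2dx/(2\pi)$ are sample autocovariances. By the ergodic theorem, this measure almost surely converges weakly to $\mathfrak f_{\tau,\tau}(x)dx$, which has no atoms.

The function $x\mapsto n^{-1/2}Z_n(x,\tau)$ is $n$-Lipschitz. If its modulus exceeds $2\varepsilon$ somewhere, the measure gives mass at least $\varepsilon^3/\pi$ to an interval of length $2\varepsilon/n$. This cannot happen for infinitely many $n$. Hence $\sup_xn^{-1/2}|Z_n(x,\tau)|\to0$.

The convergence is uniform in $\tau$, because $n^{-1/2}|Z_n(x,J)|\le2|J|+o(1)$ uniformly in $x$ and $J$ by the Glivenko–Cantelli theorem. Now use (3.3) and $|\hat Z_n(0,\tau)|\le n^{-1/2}$. ∎

## Appendix B: Technical details for the proof of Theorem 5.1

**Lemma B.1.** *There are $c>0$ and a sequence of integers $L\to\infty$ with the following property. For each such $L$, there are a permutation $\sigma$ of $\{0,\dots,L-1\}$, a random vector $\mathbf a\in[-1,1]^L$ with $\mathbf a\overset d=-\mathbf a$, and a set $E_L\subset\mathbb T$ for which (5.1) holds. The measure of $\mathbb T\setminus E_L$ tends to zero.*

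**Proof.** Write $\mathrm e(y):=e^{2\pi\mathrm iy}$.

*Step 1: one prime.* Let $q$ be prime. Number the lines through the origin of $(\mathbb Z/q\mathbb Z)^2$ by $0,\dots,q$, and put $z:=\mathrm e(1/(q+1))$. For $\xi\ne0$, let $\ell(\xi)$ be the number of the line containing $\xi$, and put $\gamma(\xi):=z^{\ell(\xi)}$. Put $\ell(0):=0$ and $\gamma(0):=0$.

For $x\ne0$, let $\ell^*$ be the number of the line $\{\xi:\xi\cdot x=0\}$, and put $v:=z^{\ell^*}$. The sum of $\mathrm e(\xi\cdot x/q)$ over the nonzero points of line $\ell$ is $qI\{\ell=\ell^*\}-1$. Since $\sum_{\ell=0}^qz^\ell=0$, the sum of $\gamma(\xi)\mathrm e(\xi\cdot x/q)$ equals
$$
\begin{cases}
qv&\text{over all }\xi,\\
(q-1)v&\text{over }\{\ell(\xi)=\ell^*\},\\
v(\bar v-1)/(z-1)&\text{over }\{\ell(\xi)<\ell^*\}.
\end{cases}\tag{B.1}
$$

*Step 2: many primes.* Let $q_1,\dots,q_k$ be the primes in $(P,2P]$, and put $Q:=q_1\cdots q_k$ and $L:=Q^2$. By the prime number theorem, as $P\to\infty$,
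$$
k\asymp P/\log P\asymp\log L/\log\log L.
$$
The Chinese remainder theorem identifies $(\mathbb Z/Q\mathbb Z)^2$ with the product of the $k$ planes. Its characters factor as $\mathrm e(\xi\cdot x/Q)=\prod_j\mathrm e(\xi\cdot x^{(j)}/q_j)$, where $x\mapsto(x^{(j)})_j$ is a bijection.

Attach an index $j$ to the objects of Step 1. Put $\gamma(\xi):=\prod_j\gamma_j(\xi)$, and give $\xi$ the label $(\ell_1(\xi),\dots,\ell_k(\xi))$. Order the points lexicographically by their labels, breaking ties arbitrarily.

Suppose that all $x^{(j)}$ are nonzero. The set $S(x)$ of points whose label precedes $(\ell_1^*,\dots,\ell_k^*)$ is an initial segment of this order. Split it according to the first coordinate at which the labels differ. By (B.1),
$$
\sum_{\xi\in S(x)}\gamma(\xi)\mathrm e(\xi\cdot x/Q)=Q\,v_1\cdots v_k\sum_{j=1}^k\frac{\bar v_j-1}{q_j(z_j-1)}\prod_{i<j}\Big(1-\frac1{q_i}\Big).
$$
Uniformly in $j$, we have $q_j(z_j-1)\to2\pi\mathrm i$. The last product tends to 1 uniformly, because $k/P\to0$.

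Let $x$ be uniformly distributed. With probability at least $1-k/P^2$, all $x^{(j)}$ are nonzero. Given this event, the $v_j$ are independent, centered and of modulus one, so $|\sum_jv_j|\le k/2$ with probability at least $1-4/k$. As $4\pi<13$, it follows that for a proportion $1-o(1)$ of all $x$,
$$
\Big|\sum_{\xi\in S(x)}\gamma(\xi)\mathrm e(\xi\cdot x/Q)\Big|\ge\frac{Qk}{13}. \tag{B.2}
$$

*Step 3: passing to the circle.* Identify $\xi\in\{0,\dots,Q-1\}^2$ with $u:=\xi_1+Q\xi_2$, and let $\sigma(u)\in\{0,\dots,L-1\}$ be its position in the above order. Write
$$
\frac\omega{2\pi}=\frac{x_1}Q+\frac{x_2+y}{Q^2},\qquad x\in\{0,\dots,Q-1\}^2,\quad y\in[0,1).
$$
Let $E_L$ be the set of $\omega$ for which $x$ satisfies (B.2). Its complement has measure $o(1)$. With $\theta:=((x_2+y)/Q,\,y)\in[0,1)^2$, we have
$$
\mathrm e(\xi\cdot x/Q)=e^{\mathrm iu\omega}\,\mathrm e(-\xi\cdot\theta/Q).
$$
Let $H_1,H_2$ be independent Poisson variables with mean $2\pi$. Their generating function gives, with $0^0:=1$,
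$$
\mathrm e(-\xi\cdot\theta/Q)=e^{4\pi}\,\mathrm E\big[(-\mathrm i\theta_1)^{H_1}(-\mathrm i\theta_2)^{H_2}(\xi_1/Q)^{H_1}(\xi_2/Q)^{H_2}\big].
$$
Put $\tilde a_u:=\gamma(\xi)(\xi_1/Q)^{H_1}(\xi_2/Q)^{H_2}$. These coefficients have modulus at most one and do not depend on $\omega$. By (B.2), for $\omega\in E_L$,
$$
\mathrm E\Big|\sum_{u\in S(x)}\tilde a_ue^{\mathrm iu\omega}\Big|\ge e^{-4\pi}\frac{Qk}{13}.
$$
Finally, let $\mathbf a$ be one of $\pm\Re\tilde{\mathbf a}$, $\pm\Im\tilde{\mathbf a}$, chosen with equal probabilities and independently of $H_1,H_2$. Then
$$
\mathrm E\Big|\sum_{u\in S(x)}a_ue^{\mathrm iu\omega}\Big|^2\ge\frac14\,\mathrm E\Big|\sum_{u\in S(x)}\tilde a_ue^{\mathrm iu\omega}\Big|^2\ge\frac{e^{-8\pi}}{676}\,Lk^2.
$$
Since $\mathbf a$ is real, the sign of the exponent is immaterial. The set $S(x)$ has the form $\{u:\sigma(u)<r\}$, and $k^2\asymp1/h(L)$. This proves (5.1). ∎
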